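# A short proof of the law of the iterated logarithm for the KPZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Das–Ghosal law of the iterated logarithm for the narrow wedge KPZ equation, in continuous time and with both sharp constants. The only estimate involving two times says that the height does not drop quickly, and it follows from Jensen's inequality. This one-sided estimate gives both the maximal inequality and the asymptotic independence needed for the Borel–Cantelli lemmas. No line ensemble or estimate of spatial regularity is used. The method also gives the macroscopic Hausdorff dimensions of the peaks, found by Das and Ghosal, and of the valleys, which they predicted.

## 1. Introduction

Let $Z(s,x;t,y)$, $s<t$, be the solution at $(t,y)$ of the stochastic heat equation $\partial_tZ=\frac12\partial_{yy}Z+Z\xi$, started at time $s$ from a unit mass at $x$. Here $\xi$ is space-time white noise. Put
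$$
H(s,x;t,y)=\log Z(s,x;t,y)+\frac{t-s}{24},\qquad H(t)=H(0,0;t,0),\qquad \mathfrak h_t=\frac{H(t)}{t^{1/3}} .
$$
Thus $\mathfrak h_t$ is the centered and scaled narrow wedge solution of the KPZ equation at the origin.

**Theorem 1** (Das–Ghosal [DG, Theorem 1.1]). *Almost surely,*
$$
\limsup_{t\to\infty}\frac{\mathfrak h_t}{(\log\log t)^{2/3}}=\Big(\frac{3}{4\sqrt2}\Big)^{2/3},
\qquad
\liminf_{t\to\infty}\frac{\mathfrak h_t}{(\log\log t)^{1/3}}=-6^{1/3}.
$$

For $\gamma\ge0$ define the sets of peaks and valleys
$$
\mathcal P_\gamma=\Big\{t\ge e^e:\mathfrak h_t\ge\gamma\big(\tfrac{3}{4\sqrt2}\log\log t\big)^{2/3}\Big\},\qquad
\mathcal V_\gamma=\Big\{t\ge e^e:\mathfrak h_t\le-\gamma(6\log\log t)^{1/3}\Big\}.
$$
Let $\operatorname{Dim}$ be the Barlow–Taylor macroscopic Hausdorff dimension, recalled in Section 6.

**Theorem 2.** *For each $\gamma\in[0,1]$, almost surely,*
$$
\operatorname{Dim}\mathcal P_\gamma=\operatorname{Dim}\mathcal V_\gamma=1,\qquad
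\operatorname{Dim}(\log\mathcal P_\gamma)=1-\gamma^{3/2},\qquad
\operatorname{Dim}(\log\mathcal V_\gamma)=1-\gamma^{3}.
$$
*For $\gamma>1$ all four sets are almost surely bounded, and so have dimension $0$.*

The statements about peaks are [DG, Theorem 1.3]. Those about valleys are predicted, without proof, in the discussion following that theorem.

### Previous proofs

To my knowledge, the proof in [DG] is the only previous proof of Theorem 1. It builds a two-sided temporal modulus of continuity from the following ingredients:

- the KPZ line ensemble and its Brownian Gibbs property [CH], in both a long-time and a short-time scaling;
- the tail bounds of Corwin and Ghosal [CG1, CG2];
- the spatial estimates of Corwin, Ghosal and Hammond [CGH];
- new short-time tail bounds, obtained from exact moment formulas and from Gaussian concentration for discrete polymers.

Proofs for related models also use spatial or geometric information. Das, Ghosal and Lin [DGL] prove limsup laws for the KPZ fixed point using the locations of maximizers and comparison with Brownian initial data. For exponential last passage percolation, Ledoux [L] treated the limsup by superadditivity. After work of Basu, Ganguly, Hegde and Krishnapur [BGHK], the sharp constants were found by Baslingker, Basu, Bhattacharjee and Krishnapur [BBBK], whose liminf argument uses the geometry of geodesics.

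### What is new

The main contribution is the proof of Theorem 1 in Sections 3–5. It rests on three observations.

1. Jensen's inequality bounds the *drop* $(H(t)-H(t+\delta))^+$ by one-point quantities, for both large and small $\delta$.
2. A bound on drops suffices for chaining. Between two grid times, the height cannot be far below its value at the left one or far above its value at the right one.
3. Since $\mathbb EH(t)$ is known up to $O(1)$, a one-sided bound on an increment is automatically a two-sided bound in $L^1$. After time reversal, this gives the required asymptotic independence.

Section 6 proves Theorem 2, including the statements about valleys, which appear to be new. I do not reprove the short-time tail bounds or the space-time modulus of continuity of [DG]; the argument does not need them.

The overall Borel–Cantelli scheme is the classical one. The independent variables $H(t_{k-1},0;t_k,0)$ used below are those of [DG, Proposition 6.1]. Observation 1 is a positive-temperature counterpart of the superadditivity used in [L].

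## 2. The facts we use

Write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm, with $p\ge1$. The letter $C$ denotes finite constants that do not depend on $p$ or on any time variable, while $C_p$ may depend on $p$. Put $\kappa_t=(t/2)^{1/3}$ and $g_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$.

**(A) Basic properties of the stochastic heat equation.** See [AKQ], and [MF] for positivity. All of them are collected in [AJRS, Section 2].

- **(A1)** $Z$ is continuous and strictly positive. For $0<s<t$,
$$Z(0,0;t,0)=\int Z(0,0;s,x)\,Z(s,x;t,0)\,dx .$$
- **(A2)** $Z(s,\cdot\,;t,\cdot)$ is a function of the noise between times $s$ and $t$. In particular, these fields are independent for non-overlapping time intervals.
- **(A3)** *Shift and shear:* for fixed $s,x,t,y$, the variable $H(s,x;t,y)+\frac{(x-y)^2}{2(t-s)}$ has the law of $H(t-s)$. *Time reversal:* for each $T$, the field $Z(T-t,y;T-s,x)$ has the same law as the field $Z(s,x;t,y)$.
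- **(A4)** The variable $W(t)=Z(0,0;t,0)/g_t(0)$ has the Wiener chaos expansion $W(t)=1+\sum_{k\ge1}I_k(t)$. Here $I_k(t)$ is the iterated integral against $\xi$ of $g_t(0)^{-1}\prod_{i=0}^kg_{s_{i+1}-s_i}(x_{i+1}-x_i)$ over $0=s_0<\dots<s_{k+1}=t$, with $x_0=x_{k+1}=0$.

**(B) The one-point formula.** This is due to Amir, Corwin and Quastel [ACQ], and independently to Sasamoto–Spohn, Calabrese–Le Doussal–Rosso and Dotsenko. We use the form in [BG, Theorem 2.1]. If $a_1>a_2>\cdots$ is the Airy point process, then for $t>0$ and $y\in\mathbb R$,
$$
\mathbb E\exp\big(-e^{H(t)-y}\big)=\mathbb E\prod_{k\ge1}\frac1{1+e^{\kappa_ta_k-y}} .
$$

**(C) The Tracy–Widom law** [TW, BBD]. The variable $\chi=a_1$ has a bounded density. There are constants $c_\pm>0$ such that, as $x\to\infty$,
$$
\mathbb P(\chi\ge x)\sim c_+x^{-3/2}e^{-\frac43x^{3/2}},\qquad
\mathbb P(\chi\le-x)\sim c_-x^{-1/8}e^{-\frac1{12}x^3}.
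$$
For Theorem 1, only the leading order of the logarithms of these probabilities is needed.

## 3. Estimates at one time

Note that $\log W(t)=H(t)+\varphi(t)$, where $\varphi(t)=\frac12\log(2\pi t)-\frac t{24}$.

**Lemma 3.**

(a) *For $t\ge2$, we have $\|H(t)\|_p\le Cp\,t^{1/3}$ and $|\mathbb EH(t)-\kappa_t\mathbb E\chi|\le C$.*

(b) *For $t\ge2$ and $x\in\mathbb R$, we have $|\mathbb P(H(t)/\kappa_t\le x)-\mathbb P(\chi\le x)|\le Ct^{-1/6}$.*

(c) *For $0<t\le2$, we have $\|W(t)-1\|_p+\|\log W(t)\|_p\le C_pt^{1/4}$.*

*Proof.* Let $G,\ell_1,\ell_2,\dots$ be independent of each other and of everything else, with $\mathbb P(G\le y)=\exp(-e^{-y})$ and $\mathbb P(\ell_k\le y)=1/(1+e^{-y})$. Write $\kappa=\kappa_t$. The two sides of (B) are the distribution functions of the two sides of
$$
H(t)+G\ \overset d=\ M_\kappa:=\sup_{k\ge1}(\kappa a_k+\ell_k).\tag{1}
$$
This reading of the Airy product is due to Johansson [Jo, Proposition 1.4].

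The variables $G$, $\ell_1$ and $\chi$ have exponentially decaying tails. So does $M_1$, because $M_1\ge\chi+\ell_1$ and, by (1) at $t=2$,
$$\mathbb Ee^{M_1/2}=\mathbb Ee^{H(2)/2}\;\mathbb Ee^{G/2}<\infty .$$
Hence all four variables have $L^p$ norm at most $Cp$.

Let $t\ge2$, so that $\kappa\ge1$, and put $R=M_\kappa-\kappa\chi$. Since $\kappa(a_k-\chi)\le a_k-\chi$ for every $k$, we have $\ell_1\le R\le M_1-\chi$. Thus
$$
H(t)+G\overset d=\kappa\chi+R,\qquad \|G\|_p+\|R\|_p\le Cp .
$$
This proves (a). For (b), put $\eta=\kappa^{-1/2}$. By Markov's inequality, $|G|/\kappa$ and $|R|/\kappa$ each exceed $\eta$ with probability at most $C\eta$. Therefore
$$
\mathbb P(\chi\le x-2\eta)-C\eta\le\mathbb P(H(t)/\kappa\le x)\le\mathbb P(\chi\le x+2\eta)+C\eta ,
$$
and (b) follows because $\chi$ has a bounded density.

Now let $t\le2$. The identity $g_s^2=(4\pi s)^{-1/2}g_{s/2}$ and Dirichlet's integral give
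$$\mathbb EI_k(t)^2=\frac{\sqrt\pi\,2^{-k}\,t^{k/2}}{\Gamma((k+1)/2)} .$$
By hypercontractivity, $\|I_k\|_p\le(p-1)^{k/2}\|I_k\|_2$ for $p\ge2$ [Ja, Chapter 5]. Summing over $k$ gives $\|W(t)-1\|_p\le C_pt^{1/4}$.

Since $\kappa\le1$, we have $M_\kappa\ge-|\chi|-|\ell_1|$. So (1) gives $\|H(t)^-\|_p\le C_p$, and hence $\|(\log W(t))^-\|_p\le C_p(1+|\log t|)$. Considering $w\ge\frac12$ and $0<w<\frac12$ separately, we see that
$$|\log w|\le2|w-1|+4(w-1)^2(\log w)^- .$$
By Hölder's inequality,
$$\|\log W(t)\|_p\le C_pt^{1/4}+C_pt^{1/2}(1+|\log t|)\le C_pt^{1/4}.\qquad\square$$

## 4. The height does not drop quickly

**Lemma 4.** *For $t>1$ and $\delta>0$,*
$$
\big\|(H(t)-H(t+\delta))^+\big\|_p\le
\begin{cases}Cp\,\delta^{1/3},&\delta\ge1,\\ C_p\,\delta^{1/8},&\delta<1.\end{cases}
$$

*Proof.* Let $0<r\le1$, to be chosen below, and split both partition functions at time $s=t-r$. Define a random probability measure by
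$$
\mu(dx)=e^{-N}e^{H(0,0;s,x)-x^2/(2r)}\,dx,
$$
where $e^N$ is the normalizing integral. It is positive and has finite mean. Put
$$
U(x)=H(s,x;t,0)+\frac{x^2}{2r},\qquad V(x)=H(s,x;t+\delta,0)+\frac{x^2}{2(r+\delta)} .
$$
By (A2), the pair $(U,V)$ is independent of $\mu$. By (A3), $U(x)\overset d=H(r)$ and $V(x)\overset d=H(r+\delta)$ for every $x$. So for any Borel function $f$, Jensen's inequality and Fubini's theorem give
$$
\Big\|\int f(U)\,d\mu\Big\|_p\le\|f(H(r))\|_p,\qquad
\Big\|\int f(V)\,d\mu\Big\|_p\le\|f(H(r+\delta))\|_p .\tag{2}
$$

By (A1), the inequality $\frac{x^2}{2r}\ge\frac{x^2}{2(r+\delta)}$, and Jensen's inequality,
$$
H(t)=N+\log\int e^U d\mu,\qquad
H(t+\delta)\ge N+\log\int e^Vd\mu\ge N+\int V\,d\mu .
$$
Subtracting cancels $N$:
$$
H(t)-H(t+\delta)\le\log\int e^Ud\mu-\int V\,d\mu .\tag{3}
$$

*If $\delta\ge1$, take $r=1$.* Then $\mathbb E\int e^Ud\mu=\mathbb Ee^{H(1)}=e^{1/24}/\sqrt{2\pi}<1$. So the first term on the right of (3) exceeds $y$ with probability at most $e^{-y}$, and its positive part has $L^p$ norm at most $Cp$. By (2) and Lemma 3(a), the second term has norm at most $\|H(1+\delta)\|_p\le Cp\,\delta^{1/3}$.

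*If $\delta<1$, take $r=\sqrt\delta$.* We have $\log w\le w-1$ and $\varphi(r+\delta)-\varphi(r)\le\delta/(2r)$. Hence the right side of (3) is at most
$$
\int\big(e^{U+\varphi(r)}-1\big)d\mu-\int\big(V+\varphi(r+\delta)\big)d\mu+\frac\delta{2r}.
$$
By (2) and Lemma 3(c), the norm of this is at most
$$\|W(r)-1\|_p+\|\log W(r+\delta)\|_p+\tfrac12\sqrt\delta\le C_p\delta^{1/8}.\qquad\square$$

Reversing time turns this lemma into a statement about forgetting the early noise.

**Corollary 5.** *Let $s\ge1$, $t\ge s+2$ and $D=H(s,0;t,0)-H(t)$. Then*
$$\|D^+\|_p\le Cp\,s^{1/3}\qquad\text{and}\qquad\mathbb E|D|\le Cs^{1/3}.$$

*Proof.* Time reversal with $T=t$ gives $D\overset d=H(t-s)-H(t)$, so the first bound is Lemma 4. By Lemma 3(a),
$$|\mathbb ED|\le C(\kappa_t-\kappa_{t-s})+C\le Cs^{1/3}.$$
The second bound now follows from $|D|=2D^+-D$. $\square$

## 5. Proof of Theorem 1

Pass to logarithmic time by setting
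$$X(u)=H(e^u)/\kappa_{e^u}=2^{1/3}\,\mathfrak h_{e^u}.$$
Fix a sign $\sigma\in\{+,-\}$ and a number $\lambda>0$. Define
$$
b(u)=\begin{cases}(\tfrac34\lambda\log u)^{2/3},&\sigma=+,\\ (12\lambda\log u)^{1/3},&\sigma=-,\end{cases}
\qquad
\Lambda=\Lambda_\sigma(\lambda)=\{u\ge e:\sigma X(u)\ge b(u)\}.
$$
Then $\log\mathcal P_\gamma=\Lambda_+(\gamma^{3/2})$ and $\log\mathcal V_\gamma=\Lambda_-(\gamma^3)$. So Theorem 1 follows, on letting $\lambda\to1$ through the rationals, from this claim:

> Almost surely, $\Lambda$ is bounded if $\lambda>1$ and unbounded if $\lambda<1$.

We treat both signs together. By (C) and Lemma 3(b), for each fixed $y\in\mathbb R$,
$$
\mathbb P\big(\sigma X(v)\ge b(u)+y\big)=u^{-\lambda+o(1)}\quad\text{as }u\to\infty,\text{ uniformly in }v\ge u.\tag{4}
$$

### Step 1: $\Lambda$ is bounded if $\lambda>1$

By the first Borel–Cantelli lemma, it suffices to prove that, for every $\lambda>0$,
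$$
\mathbb P\big(\Lambda\cap[n,n+1]\ne\emptyset\big)\le n^{-\lambda+o(1)}.\tag{5}
$$

For $1\le u<v\le u+1$, write
$$
X(u)-X(v)=\frac{H(e^u)-H(e^v)}{\kappa_{e^v}}+\big(1-e^{-(v-u)/3}\big)X(u).
$$
Since $e^v-e^u\le e^v(v-u)$, Lemmas 4 and 3(a) give
$$\|(X(u)-X(v))^+\|_p\le C_p(v-u)^{1/8}.$$
Let $\Delta_j$ be the maximum of $(X(u)-X(v))^+$ over the $2^j$ dyadic intervals $[u,v]\subset[n,n+1]$ of length $2^{-j}$. For $p\ge16$,
$$\|\Delta_j\|_p\le C_p2^{j/p}2^{-j/8}\le C_p2^{-j/16}.$$

Fix $\varepsilon>0$, choose $J$ with $n^\varepsilon\le2^J<2n^\varepsilon$, and put $\Delta=\sum_{j>J}\Delta_j$. Then $\|\Delta\|_p\le C_pn^{-\varepsilon/16}$. Markov's inequality with a large fixed $p$ gives $\mathbb P(\Delta>1)=O(n^{-\lambda})$.

Let $w<w'$ be consecutive points of the grid $[n,n+1]\cap2^{-J}\mathbb Z$, and let $v\in(w,w')$ be a dyadic rational. By binary expansion, each of $[w,v]$ and $[v,w']$ is a concatenation of dyadic intervals of distinct lengths less than $2^{-J}$. Hence
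$$
X(w)-\Delta\le X(v)\le X(w')+\Delta .
$$
By continuity, this holds for all $v\in[w,w']$.

Consequently, if $\Lambda$ meets $[n,n+1]$ and $\Delta\le1$, then $\sigma X\ge b(n)-1$ at some grid point. By (4), the probability in (5) is at most
$$(2n^\varepsilon+1)\,n^{-\lambda+o(1)}+O(n^{-\lambda}).$$
As $\varepsilon$ is arbitrary, (5) follows.

### Step 2: $\Lambda$ is unbounded if $\lambda<1$

Given a sequence $u_k\ge1$ with gaps $d_k=u_k-u_{k-1}\ge1$, put
$$t_k=e^{u_k},\qquad Y_k=H(t_{k-1},0;t_k,0)/\kappa_{t_k}.$$
The $Y_k$ are independent by (A2). Corollary 5 gives
$$
\mathbb E|Y_k-X(u_k)|\le Ce^{-d_k/3},\qquad\big\|(Y_k-X(u_k))^+\big\|_p\le Cp\,e^{-d_k/3}.\tag{6}
$$

Take $u_k=k^{1+\varepsilon}$ with $\varepsilon>0$, so that $d_k\ge k^\varepsilon$. By (6), the event $F_k=\{|Y_k-X(u_k)|>1\}$ has probability at most $Ce^{-k^\varepsilon/3}$. So almost surely only finitely many $F_k$ occur.

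The events $B_k=\{\sigma Y_k\ge b(u_k)+1\}$ are independent, and
$$\mathbb P(B_k)\ge\mathbb P\big(\sigma X(u_k)\ge b(u_k)+2\big)-\mathbb P(F_k).$$
With (4), we obtain:
$$
\mathbb P(B_k)\ge u_k^{-\lambda+o(1)},\quad\text{and almost surely, for all large }k,\ B_k\text{ implies }u_k\in\Lambda.\tag{7}
$$
If $\lambda<1$, choose $\varepsilon$ with $(1+\varepsilon)\lambda<1$. Then $\sum_k\mathbb P(B_k)=\infty$. By the second Borel–Cantelli lemma, infinitely many $B_k$ occur, so $\Lambda$ is unbounded. This proves Theorem 1. $\square$

## 6. Proof of Theorem 2

We recall the definition from [BT, KKX]. For $S\subset[1,\infty)$ and $\rho>0$, let
$$\nu_{m,\rho}(S)=\inf\sum_i\big(|Q_i|/e^m\big)^\rho,$$
where the infimum is over finite covers of $S\cap[e^m,e^{m+1})$ by intervals $Q_i$ of length $|Q_i|\ge1$. Then
$$\operatorname{Dim}S=\inf\Big\{\rho>0:\sum_m\nu_{m,\rho}(S)<\infty\Big\}.$$
The dimension is monotone in $S$, is at most $1$, and vanishes on bounded sets. Since $\min(1,\nu_{m,\rho})$ is nonincreasing in $\rho$, divergence of $\sum_m\nu_{m,\rho}(S)$ implies $\operatorname{Dim}S\ge\rho$.

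The case $\gamma>1$ is Step 1 above. By monotonicity, it remains to prove two almost sure statements for each sign:

- $\operatorname{Dim}\Lambda=1-\lambda$ for $0<\lambda\le1$;
- $\operatorname{Dim}(\exp\Lambda)=1$ for $\lambda=1$.

### The upper bound on $\operatorname{Dim}\Lambda$

Covering by unit intervals gives
$$\sum_m\nu_{m,\rho}(\Lambda)\le 2e^{\rho}\sum_nn^{-\rho}\,\mathbf 1\{\Lambda\cap[n,n+1]\ne\emptyset\}.$$
By (5), the right side has finite mean when $\rho>1-\lambda$. Hence $\operatorname{Dim}\Lambda\le1-\lambda$.

### The lower bound on $\operatorname{Dim}\Lambda$

This is the thickness argument of [KKX], also used in [DG]. We may assume $\lambda<1$. Fix $\theta\in(\lambda,1)$, and use (7) with $0<\varepsilon<\theta-\lambda$.

For large $m$, choose $\lceil e^{(1-\theta)m}\rceil$ disjoint intervals of length $e^{\theta m}$ in $[e^m,e^{m+1})$, and call them blocks. The gaps of $u_k=k^{1+\varepsilon}$ in this range are $O(e^{\varepsilon m})$, so each block contains at least $e^{(\theta-\varepsilon+o(1))m}$ of the points $u_k$. By independence, the probability that none of the corresponding $B_k$ occurs is at most
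$$\exp\big(-e^{(\theta-\varepsilon-\lambda+o(1))m}\big).$$
This is summable over all blocks and all $m$. So almost surely, for all large $m$, the set $\Lambda$ meets every block.

An interval $Q$ with $1\le|Q|\le e^m$ meets at most $|Q|e^{-\theta m}+2\le3|Q|^{1-\theta}$ blocks. A cover by such intervals therefore satisfies $3\sum_i|Q_i|^{1-\theta}\ge e^{(1-\theta)m}$. A longer interval contributes at least $1$ to the sum defining $\nu_{m,1-\theta}$ on its own. Hence $\nu_{m,1-\theta}(\Lambda)\ge\frac13$ for all large $m$, and $\operatorname{Dim}\Lambda\ge1-\theta$. Now let $\theta\downarrow\lambda$.

### The critical set

Let $\lambda=1$. We have
$$\nu_{m,1}(\exp\Lambda)\ge e^{-m}\operatorname{Leb}\big(\exp\Lambda\cap[e^m,e^{m+1})\big)\ge\operatorname{Leb}\big(\Lambda\cap[m,m+1)\big).$$
So it suffices to show that $\operatorname{Leb}(\Lambda)=\infty$ almost surely.

Fix $\alpha\in[0,1)$, and for $k\ge10$ put $u_k=\alpha+9k\log\log k$. We show that almost surely $u_k\in\Lambda$ for infinitely many $k$. The gaps of this sequence exceed $1$, so integrating over $\alpha$ and applying Fubini's theorem then gives $\operatorname{Leb}(\Lambda)=\infty$.

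Define $t_k$, $d_k$ and $Y_k$ as in Step 2, and put
$$\eta_k=1/\log k,\qquad b_k=b(u_k),\qquad q_k=\mathbb P(\sigma\chi\ge b_k).$$
Since $d_k\ge9\log\log k$, we have $e^{-d_k/3}\le\eta_k^3$. By (C), $q_k\ge1/(Cu_k\log u_k)$ for either sign, so $\sum_kq_k=\infty$. Consider the events
$$
A_k=\{\sigma X(u_k)\ge b_k\}=\{u_k\in\Lambda\},\qquad A_k'=\{\sigma(Y_k-\eta_k)\ge b_k\}.
$$

We first check that
$$\mathbb P(A_k)\sim q_k\sim\mathbb P(A_k').\tag{8}$$
By (C), moving the level $b_k$ by $O(\eta_k)$ changes $q_k$ by a factor $1+o(1)$. Indeed, $b_k^{1/2}\eta_k\to0$ when $\sigma=+$, and $b_k^2\eta_k\to0$ when $\sigma=-$. Also, $Y_k$ has the law of $(1-e^{-d_k})^{1/3}H(\tau)/\kappa_\tau$, where $\tau=t_k-t_{k-1}\ge t_k/2$. Removing the prefactor moves the level by $O(b_ke^{-d_k})=o(\eta_k)$. Now (8) follows from Lemma 3(b), because $t_k^{-1/6}=o(q_k)$.

Next, apply Markov's inequality to the second bound in (6), with $p=\log k$:
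$$
\mathbb P\big(Y_k-\eta_k>X(u_k)\big)\le(Cp\,\eta_k^2)^p=(C\eta_k)^{\log k}=o(q_k).
$$
Outside this event, $A_k'$ implies $A_k$ if $\sigma=+$, and $A_k$ implies $A_k'$ if $\sigma=-$. Together with (8), this gives $\mathbb P(A_k'\setminus A_k)=o(q_k)$ in both cases.

Let $S_n=\sum_{k\le n}q_k$, which tends to infinity. The $A_k'$ are independent, so $S_n^{-1}\sum_{k\le n}\mathbf 1_{A_k'}\to1$ in probability by Chebyshev's inequality. Meanwhile, $S_n^{-1}\sum_{k\le n}\mathbf 1_{A_k'\setminus A_k}\to0$ in $L^1$. Therefore
$$\mathbb P\Big(\sum_{k\le n}\mathbf 1_{A_k}\ge S_n/2\Big)\to1,$$
and almost surely infinitely many $A_k$ occur. This proves Theorem 2. $\square$
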